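\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{conj}{Conjecture}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\VV{\mathbb V}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Dc{\mathcal D}
\newcommand\Oc{\mathcal O}
\newcommand\Xc{\mathcal X}
\newcommand\lu{\mathfrak u}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Span{Span}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Id{Id}

\begin{document}
\title{The selection rule for several\\ generalized Pauli constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the occupation numbers of a state of $N$ fermions in $d$ orbitals saturate a generalized Pauli constraint, then, in suitable natural orbitals, the state only involves configurations that saturate this constraint. Schilling, Benavides-Riveros, Lopes, Maci\k{a}\.zek and Sawicki conjectured that one basis of natural orbitals does this for all the saturated constraints at once. Reuvers recently proved it for one constraint, and for constraints that vanish together at some nondegenerate point of the polytope.

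We settle the conjecture. For $3\leq N\leq d-3$ and $d\geq7$, it holds if $(N,d)$ is $(3,7)$, $(4,7)$ or $(4,8)$. It fails in every other case, arbitrarily close to the Hartree--Fock point. We then prove a corrected statement: a single basis always serves all the saturated constraints, provided that each constraint may relabel orbitals of equal occupation. Using the birational map attached to a facet of a moment polytope, we also show that the selection rule of each constraint is unique up to the continuous symmetries of the state.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Generalized Pauli constraints}

Let $\VV=\bigwedge^N\CC^d$, with its usual Hermitian product. A \emph{state} is a unit vector $\Psi\in\VV$. An endomorphism $X$ of $\CC^d$ acts on $\VV$ as a derivation $\hat X$, and the one-particle density matrix $\gamma_\Psi$ is defined by
\[
\Tr(\gamma_\Psi X)=\langle\Psi,\hat X\Psi\rangle\qquad\text{for all }X.
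\]
Its eigenvalues $\lambda(\Psi)=(\lambda_1\geq\cdots\geq\lambda_d)$ are the \emph{occupation numbers} of $\Psi$. They lie in $[0,1]$ and add up to $N$. We call $\lambda$ \emph{regular} if its entries are distinct. A \emph{natural basis} of $\Psi$ is an orthonormal basis $f=(f_1,\dots,f_d)$ such that $\gamma_\Psi f_i=\lambda_if_i$ for all $i$. It is unique up to phases exactly when $\lambda$ is regular.

By Kirwan's theorem \cite{Ki}, the vectors $\lambda(\Psi)$ form a convex polytope $\Delta=\Delta(N,d)$. Throughout the paper we assume that
\[
3\leq N\leq d-3\quad\text{and}\quad d\geq7.
\]
This leaves out the classical cases of at most two particles or holes, and the Borland--Dennis case $(3,6)$. Under this assumption, $\Delta$ has dimension $d-1$ (see \cite[Section~4.1]{SBLMS}). A \emph{generalized Pauli constraint} (GPC) is an inequality $D\geq0$ defining a facet of $\Delta$ that is contained in no wall $\lambda_i=\lambda_{i+1}$. It is \emph{saturated} by $\Psi$ if $D(\lambda(\Psi))=0$. The first such constraints were found by Borland and Dennis \cite{BD}. The general theory is due to Klyachko and Altunbulak \cite{Kly,AK}.

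Any affine function $D$ on the hyperplane $\sum\lambda_i=N$ can be written uniquely as $D(\lambda)=\sum\kappa_i\lambda_i$. Given an orthonormal basis $f$, define a Hermitian operator $A_{D,f}$ on $\CC^d$ by
\[
A_{D,f}\,f_i=\kappa_if_i.
\]
A \emph{configuration} is a subset $I=\{i_1<\dots<i_N\}$ of $\{1,\dots,d\}$, which we identify with its indicator vector. The Slater determinant $f_I=f_{i_1}\wedge\dots\wedge f_{i_N}$ is an eigenvector of $\hat A_{D,f}$ with eigenvalue $D(I)$. We say that $\Psi=\sum c_If_I$ \emph{obeys the selection rule of $D$ in the basis $f$} if $\hat A_{D,f}\Psi=0$, that is, if
\begin{equation}\label{eq:rule}
c_I\neq0\ \Longrightarrow\ D(I)=0.
\end{equation}

\subsection{Aim of the paper}

Klyachko \cite{Kly2} put forward the rule \eqref{eq:rule} as the physical consequence of a saturated constraint. The rule restricts the $N$-particle state using one-particle data only, and it generalizes the active spaces of quantum chemistry \cite{SBV,SBLMS}. When $\lambda(\Psi)$ is regular, each saturated GPC yields its selection rule in the essentially unique natural basis \cite{SBLMS,MSGLS}. When $\lambda(\Psi)$ is degenerate, the basis has to be chosen. We study the following conjecture of \cite{SBLMS}.

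\begin{conj}[Schilling, Benavides-Riveros, Lopes, Maci\k{a}\.zek, Sawicki]
Every state has a natural basis in which it obeys the selection rules of all the GPCs that it saturates.
\end{conj}

{\bf Existing results.}
For one saturated constraint, a suitable basis was obtained in \cite{MSGLS} under an additional assumption, which was checked for the constraints known at the time. Reuvers \cite{Reu} removed this assumption. He also proved that one basis serves several constraints if their common zero face contains a regular point, and he gave an error bound for nearly saturated constraints. The remaining case is that of facets which meet only inside the walls.

\subsection{Main contributions}

Our first result decides the conjecture for each pair $(N,d)$.

\begin{theo}\label{th:main}
The conjecture holds for $(N,d)$ if and only if
\[
(N,d)\in\{(3,7),\ (4,7),\ (4,8)\}.
\]
If $d-N\geq5$ and $0<t\leq\frac13$, the vector
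\begin{equation}\label{eq:segment}
(\underbrace{1,\dots,1}_{N-2},\ 1-2t,\ 1-2t,\ t,\ t,\ t,\ t,\ \underbrace{0,\dots,0}_{d-N-4})
\end{equation}
belongs to $\Delta$, and every state with these occupation numbers is a counterexample. If $N\geq5$, counterexamples are obtained by particle--hole duality.
\end{theo}

As $t\to0$, the vector \eqref{eq:segment} tends to the Hartree--Fock point. So the conjecture already fails for weakly correlated states.

To find what is true instead, we describe all the ways in which a state obeys one selection rule. Let $K_\Psi$ be the identity component of the compact group $\{k\in U(d):k\Psi\in\CC\Psi\}$. It commutes with $\gamma_\Psi$, so it permutes the natural bases. Hence it acts by conjugation on
\[
\Ac_D(\Psi)=\{A_{D,f}\ :\ f\text{ is a natural basis of }\Psi\text{ and }\hat A_{D,f}\Psi=0\}.
\]
Reuvers' theorem says that this set is nonempty when $D$ is a saturated GPC.

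\begin{theo}\label{th:unique}
If $\Psi$ saturates the GPC $D$, then $\Ac_D(\Psi)$ is a single $K_\Psi$-orbit. In particular, it consists of one operator when $K_\Psi$ is a torus, however degenerate $\lambda(\Psi)$ may be.
\end{theo}

Let $W_\lambda$ be the group of permutations $\sigma$ such that $\lambda_{\sigma(i)}=\lambda_i$ for all $i$. Let $D^\sigma$ be the linear form with coefficients $(\kappa_{\sigma(i)})_i$.

\begin{theo}\label{th:repair}
Let $\Psi$ be a state, $\lambda=\lambda(\Psi)$, and $S$ a maximal torus of $K_\Psi$. Let $f$ be a natural basis consisting of eigenvectors of $S$; such a basis exists because $S$ commutes with $\gamma_\Psi$.
\begin{enumerate}
\item For each saturated GPC $D$, there is $\sigma_D\in W_\lambda$ such that $\Psi$ obeys the selection rule of $D^{\sigma_D}$ in the basis $f$.
\item The operator $A_{D^{\sigma_D},f}$ is unique up to the Weyl group of $(K_\Psi,S)$.
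\item A set $\Dc$ of saturated GPCs has all its selection rules obeyed in some natural basis if and only if the $\sigma_D$, for $D\in\Dc$, can be chosen equal.
\end{enumerate}
\end{theo}

Thus the saturated constraints always determine a common active space. What fails in the conjecture is that they need not agree on the numbering of equally occupied orbitals.

\bigskip
{\bf Organization of the paper.}
Section~\ref{sec:facets} recalls the map attached to an inequality, and its birationality for a facet. Section~\ref{sec:fibers} relates the fibers of this map to selection rules. Theorems~\ref{th:unique} and~\ref{th:repair} are proved in Section~\ref{sec:unique}. Sections~\ref{sec:counter} and~\ref{sec:small} prove the negative and the positive half of Theorem~\ref{th:main}. Section~\ref{sec:exple} illustrates the three theorems on one state.

\section{A geometric description of the constraints}\label{sec:facets}

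Fix $D(\lambda)=\sum\kappa_i\lambda_i$, with real coefficients, and an orthonormal basis $f$. Write
\[
\VV=\VV^{<0}\oplus\VV^0\oplus\VV^{>0}
\]
according to the sign of $D(I)$ on the vectors $f_I$, and set $\VV^{\geq0}=\VV^0\oplus\VV^{>0}$. Let $E_{ji}$ send $f_i$ to $f_j$ and the other basis vectors to $0$. Consider the nilpotent Lie algebra
\[
\lu_D=\Span\{E_{ji}\ :\ i<j,\ \kappa_i>\kappa_j\},
\]
the group $U_D=\exp\lu_D$, and the map
\[
\pi_D:\ U_D\times\VV^{\geq0}\longrightarrow\VV,\qquad(u,v)\longmapsto uv.
\]
Changing $f$ conjugates everything by a unitary transformation. So whether $\pi_D$ is dominant, or birational, does not depend on $f$.

\begin{theo}\label{th:Ressayre}
If $D\geq0$ is a GPC, then $\pi_D$ is birational.
\end{theo}

This description of facets goes back to Ressayre \cite{Res}; see also \cite{Par}. We use the version for moment cones with nonempty interior stated by Bulois, Denis and Ressayre \cite[Theorem~1]{BDR}. In their notation, $w\tau$ is a positive multiple of $-\kappa$, and $\pi_D$ is the conjugate of $\pi_{\tau,w}$ by $w$.

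We need the standard proper extension of $\pi_D$. Let $\Oc$ be the set of Hermitian operators with eigenvalues $\kappa_1,\dots,\kappa_d$. For $A\in\Oc$, let $F^t(A)$ be the sum of the eigenspaces of $A$ with eigenvalue at least $t$. The filtration $F^\bullet(A)$ determines $A$. This identifies $\Oc$ with a flag variety of $\GL_d(\CC)$.

Let $\VV^{\geq0}(A)$ be the sum of the eigenspaces of $\hat A$ with nonnegative eigenvalue. It is spanned by the products $v_1\wedge\dots\wedge v_N$ with $v_k\in F^{t_k}(A)$ and $\sum t_k\geq0$. These spaces therefore form a $\GL_d(\CC)$-equivariant algebraic vector bundle on $\Oc$.

The group $U_D$ acts freely on the orbit of the filtration $F^\bullet(A_{D,f})$. This orbit is a Schubert cell, and we denote its closure by $Y(f)\subset\Oc$. The group $U_D$ preserves each subspace $L_m=\Span(f_m,\dots,f_d)$. Hence, by semicontinuity,
\begin{equation}\label{eq:schubert}
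\dim\big(F^t(A)\cap L_m\big)\ \geq\ \#\{i\geq m:\kappa_i\geq t\}\qquad\text{for all }A\in Y(f).
\end{equation}
The variety
\[
\Xc(f)=\{(A,v)\in Y(f)\times\VV\ :\ v\in\VV^{\geq0}(A)\}
\]
is a vector bundle over $Y(f)$, so it is irreducible. It contains $U_D\times\VV^{\geq0}$ as an open subset. The projection $\bar\pi_f:\Xc(f)\to\VV$ is a projective morphism extending $\pi_D$. We view its fibers as subsets of $Y(f)$.

\section{Fibers and selection rules}\label{sec:fibers}

This section adapts known arguments. The trace inequality is that of Hersch and Zwahlen \cite{HZ}, which underlies Klyachko's derivation of the constraints. The second-order argument is of the kind used for faces of moment polytopes in \cite{Br,VW}. We give the proofs because we need the equality case and the exact description of the fibers.

\subsection{A trace inequality}

\begin{lemma}\label{lem:HZ}
Let $f$ be a natural basis of $\Psi$, and let $A\in Y(f)$. Then
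\[
\Tr(\gamma_\Psi A)\leq D(\lambda(\Psi)).
\]
If equality holds, then $A=A_{D,f'}$ for some natural basis $f'$ of $\Psi$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be orthogonal projections, and let $R$ be the orthogonal projection onto the intersection of their images. Then $PQ=R+(P-R)(Q-R)$. The trace of $(P-R)(Q-R)$ equals its squared Hilbert--Schmidt norm. So $\Tr(PQ)\geq\Tr R$, and equality implies that $P$ and $Q$ commute.

Let $t_0<\dots<t_r$ be the distinct values of the $\kappa_i$. Let $P_s$ and $Q_m$ be the orthogonal projections onto $F^{t_s}(A)$ and $L_m$. With $\lambda=\lambda(\Psi)$, we have
\[
A=t_0\Id+\sum_{s\geq1}(t_s-t_{s-1})P_s,\qquad
\gamma_\Psi=\lambda_1\Id-\sum_{m\geq2}(\lambda_{m-1}-\lambda_m)Q_m.
\]
Put $c_{s,m}=\#\{i\geq m:\kappa_i\geq t_s\}$. Since $D(\lambda)=\Tr(\gamma_\Psi A_{D,f})$, we get
\[
D(\lambda)-\Tr(\gamma_\Psi A)=\sum_{s\geq1,\ m\geq2}(t_s-t_{s-1})(\lambda_{m-1}-\lambda_m)\big(\Tr(P_sQ_m)-c_{s,m}\big).
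\]
Each term is nonnegative, by \eqref{eq:schubert} and the first paragraph.

Assume that the sum vanishes. Whenever $\lambda_{m-1}>\lambda_m$, every $P_s$ commutes with $Q_m$, and $\dim(F^{t_s}(A)\cap L_m)=c_{s,m}$. Thus $A$ commutes with $\gamma_\Psi$. Consider an eigenspace $\Span(f_i:i\in J)$ of $\gamma_\Psi$. Subtracting two of the dimension equalities shows that it meets $F^{t_s}(A)$ in dimension $\#\{i\in J:\kappa_i\geq t_s\}$. So the eigenvalues of $A$ on this eigenspace are the $\kappa_i$ with $i\in J$. Diagonalizing $A$ on each eigenspace gives $f'$.
\end{proof}

\begin{prop}\label{prop:fiber}
Assume that $\pi_D$ is dominant. Then $D\geq0$ on $\Delta$. If $D(\lambda(\Psi))=0$, then for every natural basis $f$ of $\Psi$,
\[
\bar\pi_f^{-1}(\Psi)=Y(f)\cap\Ac_D(\Psi)\neq\emptyset.
\]
\end{prop}

\begin{proof}
Let $\Psi$ be any state and $f$ a natural basis. The map $\bar\pi_f$ is proper and dominant, hence surjective. For $A\in\bar\pi_f^{-1}(\Psi)$, we have $\Psi\in\VV^{\geq0}(A)$. Lemma~\ref{lem:HZ} gives
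\[
0\leq\langle\Psi,\hat A\Psi\rangle=\Tr(\gamma_\Psi A)\leq D(\lambda(\Psi)).
\]
This proves the first assertion.

If $D(\lambda(\Psi))=0$, both inequalities are equalities. The first one gives $\hat A\Psi=0$. The second one gives $A=A_{D,f'}$ with $f'$ natural. So $A\in\Ac_D(\Psi)$. Conversely, $\hat A\Psi=0$ implies $\Psi\in\VV^{\geq0}(A)$.
\end{proof}

\subsection{Two criteria for dominance}

For $x\in\VV^0$, the space $\lu_Dx=\{\hat Xx:X\in\lu_D\}$ is contained in $\VV^{<0}$.

\begin{lemma}\label{lem:dom}
The map $\pi_D$ is dominant in each of the following cases:
\begin{enumerate}
\item there is $x\in\VV^0$ such that $\lu_Dx=\VV^{<0}$;
\item $D$ is nonnegative on $\Delta$ and vanishes at a regular point of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the differential of $\pi_D$ at $(1,x)$ is surjective.

In the second case, choose a state $x$ with natural basis $f$ such that $\lambda=\lambda(x)$ is regular and $D(\lambda)=0$. Extend $\gamma_\Psi$ and $\lambda(\Psi)$ to vectors of any norm by the same formulas. The function $g(\Psi)=\sum\kappa_i\lambda_i(\Psi)$ is nonnegative, vanishes at $x$, and is smooth near $x$. For $\varphi\in\VV$ and real $\varepsilon$,
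\[
\gamma_{x+\varepsilon\varphi}=\gamma_x+\varepsilon B+\varepsilon^2\gamma_\varphi,
\qquad\text{where}\quad
\Tr(BX)=\langle x,\hat X\varphi\rangle+\langle\varphi,\hat Xx\rangle.
\]
Put $A=A_{D,f}$. The coefficient of $\varepsilon$ in $g(x+\varepsilon\varphi)$ is $2\operatorname{Re}\langle\varphi,\hat Ax\rangle$. It vanishes for every $\varphi$, so $x\in\VV^0$. By the perturbation formula for simple eigenvalues, the coefficient of $\varepsilon^2$ is
\begin{equation}\label{eq:second}
\langle\varphi,\hat A\varphi\rangle+\sum_{i<j}\frac{\kappa_i-\kappa_j}{\lambda_i-\lambda_j}\,|\Tr(BE_{ji})|^2.
\end{equation}
It is nonnegative.

Now take $\varphi\in\VV^{<0}$ orthogonal to $\lu_Dx$. Suppose that $i<j$ and $\kappa_i>\kappa_j$. Then $\langle\varphi,\hat E_{ji}x\rangle=0$. Moreover $\hat E_{ji}\varphi$ lies in $\VV^{<0}$, so it is orthogonal to $x$. Hence $\Tr(BE_{ji})=0$. The sum in \eqref{eq:second} thus has no positive term, and $\langle\varphi,\hat A\varphi\rangle\geq0$. This forces $\varphi=0$, and we are in the first case.
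\end{proof}

We recover the following result of Reuvers \cite{Reu}, which is needed in Section~\ref{sec:small}.

\begin{coro}\label{cor:regular}
Let $D_1,\dots,D_p$ be GPCs that vanish at a common regular point of $\Delta$. A state that saturates all of them obeys all their selection rules in one natural basis.
\end{coro}

\begin{proof}
Choose $s_1,\dots,s_p>0$ outside finitely many hyperplanes, so that $D=\sum s_kD_k$ vanishes on a configuration only if every $D_k$ does. Apply Lemma~\ref{lem:dom} and Proposition~\ref{prop:fiber} to $D$.
\end{proof}

\section{Uniqueness and the corrected rule}\label{sec:unique}

\subsection{Proof of Theorem~\ref{th:unique}}

Write $\Ac=\Ac_D(\Psi)$. It is nonempty by Theorem~\ref{th:Ressayre} and Proposition~\ref{prop:fiber}. If $A\in\Ac$, then $\hat A\Psi=0$, so $iA\in\Lie(K_\Psi)$. Hence each $K_\Psi$-orbit in $\Ac$ meets $i\Lie(S)$, where $S$ is a maximal torus of $K_\Psi$. The elements of $i\Lie(S)$ are diagonal in a common basis, so only finitely many of them have the spectrum $\kappa$. Therefore $\Ac$ is a finite disjoint union of compact orbits $O_1,\dots,O_q$.

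Let $\Bc$ be the space of natural bases of $\Psi$. It is homeomorphic to a product of unitary groups, so it is connected. Set
\[
\Bc_j=\{f\in\Bc\ :\ Y(f)\cap O_j\neq\emptyset\}.
\]
We have $Y(kf)=kY(f)$ for $k\in U(d)$, and both $Y(f)$ and $O_j$ are compact. So $\Bc_j$ is closed. It is also nonempty: an element of $O_j$ has the form $A_{D,f}$ with $f\in\Bc$, and $A_{D,f}\in Y(f)$.

By Theorem~\ref{th:Ressayre}, $\bar\pi_f$ is a projective birational morphism onto the smooth variety $\VV$. By Zariski's main theorem \cite[Corollary~III.11.4]{Ha}, its fibers are connected. Proposition~\ref{prop:fiber} then shows that $Y(f)\cap\Ac$ is nonempty and connected for every $f\in\Bc$. So each $f$ belongs to exactly one $\Bc_j$. The connected space $\Bc$ is the disjoint union of the nonempty closed sets $\Bc_1,\dots,\Bc_q$, and therefore $q=1$.\qed

\subsection{Proof of Theorem~\ref{th:repair}}

Let $D$ be a saturated GPC. We claim that
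\begin{equation}\label{eq:torus}
\Ac_D(\Psi)\cap i\Lie(S)=\{A_{D^\sigma,f}\ :\ \sigma\in W_\lambda,\ \hat A_{D^\sigma,f}\Psi=0\}.
\end{equation}
An element $A$ of the left-hand side is diagonal in $f$. On each eigenspace $\Span(f_i:i\in J)$ of $\gamma_\Psi$, its eigenvalues are the $\kappa_i$ with $i\in J$. So $A=A_{D^\sigma,f}$ for some $\sigma\in W_\lambda$.

Conversely, let $A$ belong to the right-hand side. Reordering $f$ by $\sigma$ gives a natural basis, so $A\in\Ac_D(\Psi)$. The element $iA$ of $\Lie(K_\Psi)$ is diagonal in $f$, so it commutes with $S$. By maximality of $S$, it lies in $\Lie(S)$. This proves \eqref{eq:torus}.

An adjoint orbit of a compact connected group meets the Lie algebra of a maximal torus in exactly one orbit of the Weyl group. So the first two assertions follow from \eqref{eq:torus} and Theorem~\ref{th:unique}.

If the $\sigma_D$ are all equal for $D\in\Dc$, reordering $f$ gives a common natural basis. Conversely, let $f'$ be a common natural basis. The elements $iA_{D,f'}$ of $\Lie(K_\Psi)$ commute with one another. After replacing $f'$ by $kf'$ for some $k\in K_\Psi$, they all lie in $\Lie(S)$. Then $\gamma_\Psi$ and the $A_{D,f'}$ are diagonal in both $f$ and $f'$. The two lists of joint eigenvalues differ by a permutation $\sigma$. This permutation belongs to $W_\lambda$, and $A_{D,f'}=A_{D^\sigma,f}$ for all $D\in\Dc$.\qed

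\section{The counterexamples}\label{sec:counter}

\subsection{Aim}

We prove the negative half of Theorem~\ref{th:main} using two affine functions on $\Delta(3,8)$:
\[
G(\mu)=1-\mu_1-\mu_4+\mu_5,\qquad H(\mu)=2\mu_3+\mu_4+\mu_5-\mu_1-\mu_2.
\]
The inequalities $G\geq0$ and $H\geq0$ belong to the list of \cite{Kly,AK}. We check directly the properties that we need, so the argument does not rely on that list. In a fixed orthonormal basis, we write $[abc]$ for $f_a\wedge f_b\wedge f_c$.

\subsection{Two inequalities for three fermions in eight orbitals}

\begin{lemma}\label{lem:GH}
Each of $G$ and $H$ is nonnegative on $\Delta(3,8)$ and vanishes at a regular point of $\Delta(3,8)$.
\end{lemma}

\begin{proof}
For nonnegativity, we check the first condition of Lemma~\ref{lem:dom} and apply Proposition~\ref{prop:fiber}. We write $i\to j$ for the operator $\hat E_{ji}$.

The configurations with $G<0$ are the sets $\{1,4,j\}$ with $j\in\{2,3,6,7,8\}$. Take $x=[123]+[145]$, whose terms satisfy $G=0$. The operators
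\[
2\to4,\quad3\to4,\quad5\to6,\quad5\to7,\quad5\to8
\]
come from $\lu_G$. Up to signs, they send $x$ to $[134]$, $[124]$, $[146]$, $[147]$ and $[148]$. These vectors span $\VV^{<0}$.

There are eleven configurations with $H<0$. Five of them are the sets $\{1,2,j\}$ with $j\geq4$. The other six consist of one element of $\{1,2\}$ and two elements of $\{6,7,8\}$. Take
\[
x=[123]+[146]+[157]+[247]+[258],
\]
whose terms satisfy $H=0$. For $j\geq4$, the operator $3\to j$ comes from $\lu_H$ and sends $x$ to $[12j]$. The six other generators of $\lu_H$ give
\[
\begin{array}{|c|c||c|c|}
\hline
4\to6&\pm[267]&5\to8&\pm[178]\\
4\to7&\pm[167]&4\to8&\pm[168]\pm[278]\\
5\to7&\pm[278]&5\to6&\pm[167]\pm[268]\\
\hline
\end{array}
\]
Whatever the signs, these eleven vectors span $\VV^{<0}$.

We now give the regular points. Suppose that any two triples occurring in $\Psi=\sum c_If_I$ share at most one element. Then $\gamma_\Psi$ is diagonal, with entries $\sum_{I\ni i}|c_I|^2$.

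For $G$, give $[123]$, $[145]$, $[246]$, $[167]$ the weights $|c_I|^2=\frac8{15},\frac4{15},\frac2{15},\frac1{15}$. The occupation numbers are
\[
\tfrac1{15}(13,10,8,6,4,3,1,0),
\]
and $G$ vanishes at this regular point.

For $H$, give $[123]$, $[146]$, $[157]$, $[247]$, $[258]$ the weights $\frac{11}{29},\frac7{29},\frac3{29},\frac3{29},\frac5{29}$. The occupation numbers are
\[
\tfrac1{29}(21,19,11,10,8,7,6,5),
\]
and $H$ vanishes at this regular point.
\end{proof}

\subsection{Application to the conjecture}

Assume that $d-N\geq5$. For $\mu\in\RR^8$, set
\[
\iota(\mu)=(\underbrace{1,\dots,1}_{N-3},\mu,\underbrace{0,\dots,0}_{d-N-5}).
\]
In a natural basis, we have
\begin{equation}\label{eq:occ}
\lambda_i=\sum_{I\ni i}|c_I|^2.
\end{equation}
So an orbital of occupation $1$ belongs to every configuration of the state, and an orbital of occupation $0$ belongs to none. Removing or adding such orbitals shows that
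\begin{equation}\label{eq:face}
\Delta(3,8)=\iota^{-1}\big(\Delta(N,d)\big).
\end{equation}

Fix $0<t\leq\frac13$. The state
\begin{equation}\label{eq:psit}
\Psi_t=\sqrt{1-2t}\,[123]+\sqrt t\,[145]+\sqrt t\,[167]
\end{equation}
has occupation numbers $\mu^t=(1,1-2t,1-2t,t,t,t,t,0)$. The vector \eqref{eq:segment} is $\iota(\mu^t)$, so it belongs to $\Delta(N,d)$. Note that $G(\mu^t)=H(\mu^t)=0$.

\begin{lemma}\label{lem:Farkas}
On the hyperplane $\sum\mu_i=3$, each of $G$ and $H$ is a nonnegative combination of $1-\mu_1$, of $\mu_8$, and of functions $D\circ\iota$, where $D$ is a GPC for $(N,d)$ that vanishes at $\iota(\mu^t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:face}, the polytope $\Delta(3,8)$ is defined in this hyperplane by the nonnegativity of the following functions: $1-\mu_1$, $\mu_8$, the differences $\mu_i-\mu_{i+1}$, and the $D\circ\iota$ for all the GPCs $D$.

By Lemma~\ref{lem:GH}, the minimum of $G$ on this polytope is $0$. By linear programming duality, $G$ is a nonnegative combination of the listed functions. Each function that occurs with a positive coefficient vanishes at every zero of $G$ in the polytope. One of these zeros is regular, so no $\mu_i-\mu_{i+1}$ occurs. Another one is $\mu^t$, so every $D$ that occurs vanishes at $\iota(\mu^t)$. The same proof applies to $H$.
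\end{proof}

Let $\Psi$ be any state with $\lambda(\Psi)=\iota(\mu^t)$. Suppose that it obeys, in some natural basis, the selection rules of all the GPCs that it saturates.

By \eqref{eq:occ}, each configuration of $\Psi$ has the form $\iota(J)$, where $J$ is a triple with $1\in J$ and $8\notin J$. All the functions in Lemma~\ref{lem:Farkas} vanish at $J$. Hence
\[
G(J)=H(J)=0.
\]
Since $\mu^t_4=t>0$, one of these triples contains $4$. It contains $1$ and $4$, so $G(J)=0$ forces $J=\{1,4,5\}$. But $H(\{1,4,5\})=1$. This contradiction shows that $\Psi$ is a counterexample.

\bigskip
\noindent{\bf Duality.}
The Hodge star is an antiunitary map $\bigwedge^N\CC^d\to\bigwedge^{d-N}\CC^d$. For every orthonormal basis $f$, it sends $f_I$ to the determinant of the complementary configuration, up to a phase. It replaces $\gamma_\Psi$ by $\Id-\gamma_\Psi$. So it reverses the order of each natural basis, and it acts on occupation numbers and configurations by $\lambda_i\mapsto1-\lambda_{d+1-i}$. This identifies the polytopes, the GPCs and the selection rules for $(N,d)$ with those for $(d-N,d)$. In particular, the conjecture also fails whenever $N\geq5$.

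\section{The three remaining cases}\label{sec:small}

If $N\leq4$ and $d-N\leq4$, then $(N,d)$ is $(3,7)$, $(4,7)$ or $(4,8)$. By duality, we may leave out $(4,7)$. By Corollary~\ref{cor:regular}, it suffices to find a regular point of $\Delta$ at which all the GPCs vanish. We use the known descriptions of the two polytopes \cite{BD,Kly,AK}.

\bigskip
\noindent{\bf The case $(3,7)$.}
A nonincreasing vector of sum $3$ belongs to $\Delta(3,7)$ if and only if
\[
\begin{array}{ll}
\lambda_2+\lambda_3+\lambda_4+\lambda_5\leq2,\qquad&\lambda_1+\lambda_3+\lambda_4+\lambda_6\leq2,\\
\lambda_1+\lambda_2+\lambda_4+\lambda_7\leq2,&\lambda_1+\lambda_2+\lambda_5+\lambda_6\leq2.
\end{array}
\]
All four are equalities at the regular point $\frac17(6,5,4,3,2,1,0)$.

\bigskip
\noindent{\bf The case $(4,8)$.}
Let $b(i)\in\{0,1\}^3$ be the binary expansion of $i-1$. For nonzero $u\in\{0,1\}^3$, put
\[
x_u(\lambda)=\sum_{i=1}^8(-1)^{u\cdot b(i)}\lambda_i.
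\]
A nonincreasing vector of sum $4$ belongs to $\Delta(4,8)$ if and only if $\sum_{u\neq0}|x_u(\lambda)|\leq4$ \cite[Remark~4.3.6]{Kly}. The forms $x_{100}$, $x_{010}$ and $x_{001}$ are nonnegative on nonincreasing vectors. So every GPC is one of the sixteen inequalities
\[
x_{100}+x_{010}+x_{001}\pm x_{110}\pm x_{101}\pm x_{011}\pm x_{111}\leq4.
\]
Consider the regular point $\frac17(7,6,5,4,3,2,1,0)$. There, the first three forms take the values $\frac{16}7$, $\frac87$ and $\frac47$. The last four vanish, because $\lambda_i$ is an affine function of $b(i)$. So all sixteen inequalities are equalities.

This completes the proof of Theorem~\ref{th:main}.

\section{An example}\label{sec:exple}

Take $(N,d)=(3,8)$ and the state $\Psi_t$ of \eqref{eq:psit}, with $0<t<\frac13$. The eigenspace of $\gamma_{\Psi_t}$ for the eigenvalue $t$ is $M=\Span(f_4,\dots,f_7)$. The state singles out the nondegenerate bivector
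\[
\omega=f_4\wedge f_5+f_6\wedge f_7\in\textstyle\bigwedge^2M.
\]
The group $K_{\Psi_t}$ contains the compact symplectic group of $\omega$. Choosing the fourth and fifth natural orbitals determines a plane $P\subset M$, with orthogonal complement $P'$ in $M$.

The selection rule of $G$ asks that the fourth and fifth orbitals be occupied together or not at all. In other words,
\[
\omega\in\textstyle\bigwedge^2P\oplus\bigwedge^2P'.
\]
The selection rule of $H$ asks that each term of $\omega$ contain exactly one of these two orbitals. In other words,
\[
\omega\in P\wedge P'.
\]
Thus $P$ has to be symplectic for $G$ and Lagrangian for $H$. Each requirement can be met, and the planes that meet it form one orbit of the compact symplectic group, in agreement with Theorem~\ref{th:unique}. No plane meets both.

Finally, exchanging the labels $5$ and $6$ turns $H$ into
\[
H^\sigma(\mu)=2\mu_3+\mu_4+\mu_6-\mu_1-\mu_2.
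\]
Both $G$ and $H^\sigma$ vanish on $\{1,2,3\}$, $\{1,4,5\}$ and $\{1,6,7\}$. So the basis of \eqref{eq:psit} serves both constraints in the sense of Theorem~\ref{th:repair}.

\end{document}
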